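\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Env}{\mathscr{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm{b}}}
\newcommand{\UCk}{\mathrm{UC}_{\kappa}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Upper envelopes as least excessive majorants]{Upper envelopes of
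families of Feller semigroups as least excessive majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nendel and R\"ockner that a family of
linear Feller semigroups with uniform growth and Lipschitz bounds has a least
upper bound, which is a sublinear Feller semigroup. Each orbit of this envelope
is defined as the least excessive majorant of its initial value. The semigroup
law then follows by shifting and pasting majorants, without partitions of the
time axis, limits or separability of the state space. On separable spaces, the
same minimality yields Nisio's formula. We also recover the viscosity property
of the envelope.

\smallskip
\noindent \emph{Key words:} Semigroup envelope, Nisio semigroup, excessive
function, Perron's method, viscosity solution

\smallskip
\noindent \emph{AMS 2020 Subject Classification:} 47H20; 49L25; 60J35
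\end{abstract}

\maketitle

\section{Introduction}

Suppose that the law of a Markov process is only known to be governed, at each
instant, by one of several generators $A_\la$, $\la\in\La$. The worst-case
expectation of a payoff $u_0$ should then solve the Hamilton-Jacobi-Bellman
(HJB) equation
\begin{equation}\label{eq:HJB}
 \partial_t u(t)=\sup_{\la\in\La}A_\la u(t),\qquad u(0)=u_0.
\end{equation}
For a Brownian motion whose volatility ranges over an interval, this is the
$G$-heat equation of Peng \cite{Peng}. One way to solve \eqref{eq:HJB} is to
look for the smallest semigroup that dominates the linear semigroups $S_\la$
generated by the operators $A_\la$. It is called their \emph{semigroup
envelope}.

Nisio \cite{Nisio} obtained the envelope by optimizing over $\la$ on each
interval of a partition of the time axis and refining the partition. Denk et
al.\ \cite{DKN1} adapted her method to L\'evy processes. Nendel and R\"ockner
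\cite{NR} freed it from all assumptions on continuity in time and extended it
to weighted spaces of functions on a separable metric space. The later
constructions that we know of, such as those of Denk et al.\ \cite{DKN2} on
$L^p$-like spaces and of Blessing and Kupper \cite{BK}, also iterate one-step
operators along partitions. In this note, we prove the main theorem of
\cite{NR} (Theorem 2.5 there) by constructing the envelope from above instead.

\medskip

We work in the setting of \cite{NR}, except that separability is assumed only
where stated. Let $\La$ be a nonempty set, $(M,d)$ a nonempty metric space and
$\ka\colon M\to(0,\infty)$ bounded and continuous. For $f\colon M\to\R$, write
$\|f\|_\infty$ for the supremum norm, $\|f\|_\Lip$ for the least Lipschitz
constant, and $\|f\|_\ka:=\|\ka f\|_\infty$. Let $\Lipb$ be the space of bounded
Lipschitz functions and $\UCk$ its closure in the Banach space of continuous
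functions $f$ with $\|f\|_\ka<\infty$. Like $\Lipb$, the space $\UCk$ is a
vector lattice. Inequalities, suprema, infima and monotone limits
$u_n\nearrow u$ of functions are always pointwise.

\begin{definition}\
\begin{enumerate}
 \item[a)] A \emph{semigroup} is a family $T=(T(t))_{t\ge0}$ of arbitrary maps
 $\UCk\to\UCk$ with $T(0)=\mathrm{id}$ and $T(s+t)=T(s)T(t)$ for $s,t\ge0$.
 \item[b)] It is a \emph{Feller semigroup} if every $T(t)$ is continuous,
 monotone and \emph{continuous from below}. The last condition means that
 $T(t)u_n\nearrow T(t)u$ whenever $u_n,u\in\UCk$ and $u_n\nearrow u$.
 \item[c)] We write $S\le T$ if $S(t)u\le T(t)u$ for all $t\ge0$ and
 $u\in\UCk$. Upper bounds and least upper bounds refer to this order on the
 class of all semigroups.
\end{enumerate}
\end{definition}

Our standing hypotheses are those of \cite{NR}:
\begin{enumerate}
 \item[(A1)] Each $S_\la$, $\la\in\La$, is a Feller semigroup of linear
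 operators, and $S_\la(t)1=1$ for all $t\ge0$.
 \item[(A2)] For some $\al,\be\in\R$ and all $g\in\Lipb$, $\la\in\La$, $t\ge0$,
 \[
  \|S_\la(t)g\|_\ka\le e^{\al t}\|g\|_\ka,\qquad
  \|S_\la(t)g\|_\Lip\le e^{\be t}\|g\|_\Lip.
 \]
\end{enumerate}
By continuity, the first bound in (A2) holds on all of $\UCk$. By (A1),
$\|S_\la(t)g\|_\infty\le\|g\|_\infty$ for $g\in\Lipb$.

Let us compare the two proofs. In \cite{NR}, a list of properties is
established first for the one-step operators, then for their products, and then
for the supremum of the products. The semigroup law is obtained by splitting
and concatenating partitions and passing to the limit inside these nonlinear
products, along a sequence found by a diagonal argument. Here, the envelope is
a single infimum, and one lemma shows that this infimum lies in $\UCk$. Each
remaining assertion is proved by exhibiting a competitor in the infimum. The
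semigroup law involves no limit, and the envelope turns out to exist on every
metric space. Partitions occur only in the verification of Nisio's formula.
That step retains two ingredients of \cite{NR}, monotonicity under refinement
and the extraction of a sequence, but the limit now passes through one linear
operator only. Example \ref{ex} shows that continuity from below is needed for
the formula, although it is not needed for the existence of the envelope.

The principle that we use is classical. Taking the infimum of supersolutions is
the method of Perron \cite{Perron}. Value functions appear as least excessive
majorants in Dubins and Savage \cite{DS}, and as extremal solutions of
inequalities for a family of semigroups in Bensoussan and Robin \cite{BR}.
Bayraktar and S\^irbu \cite{BS} obtain the dynamic programming principle as a
by-product of a stochastic Perron method combined with viscosity comparison,
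and Park et al.\ \cite{PCP} characterize certain sublinear semigroups as
greatest viscosity subsolutions. Our contribution is to carry out such a
construction under (A1) and (A2) alone, where there may be no useful generator
and no comparison theorem. This is made possible by Lemma \ref{lem}. It
combines the estimates of \cite[Lemma 2.1]{NR} with an argument in the style of
Tarski's fixed point theorem \cite{Tarski}, on sets modelled on Peetre's
$K$-functional (see \cite{BL}).

Section \ref{sec:env} contains the complete proof of the main result, Theorem
\ref{main}, and uses no outside result other than Lindel\"of's covering
theorem. In Sections \ref{sec:cont} and \ref{sec:visc}, two further inductions
over partitions from \cite{NR} are replaced by the choice of a majorant, and
the viscosity property \cite[Theorem 4.5]{NR} is deduced. Section \ref{sec:ex}
contains the example.

\section{Construction of the semigroup envelope}\label{sec:env}

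\begin{definition}
A family $v=(v_t)_{t\ge0}$ of functions $M\to(-\infty,\infty]$ is
\emph{excessive} if, for all $f\in\UCk$, $\la\in\La$ and $t,h\ge0$,
\begin{equation}\label{eq:exc}
 f\le v_t\quad\Longrightarrow\quad S_\la(h)f\le v_{t+h}.
\end{equation}
It is an \emph{excessive majorant} of $u\in\UCk$ if, in addition, $u\le v_0$.
\end{definition}

If all $v_t$ belong to $\UCk$, then \eqref{eq:exc} simply says that
$S_\la(h)v_t\le v_{t+h}$. For $u\in\UCk$ and $t\ge0$, we define
\begin{equation}\label{eq:def}
 \Env(t)u:=\inf\{v_t\,|\,v\text{ is an excessive majorant of }u\}.
\end{equation}
The majorant with $v_0=u$ and $v_t=\infty$ for $t>0$ shows that $\Env(0)u=u$.
Every excessive majorant satisfies $v_t\ge S_\la(t)u$, so that
\begin{equation}\label{eq:upper}
 S_\la(t)u\le\Env(t)u\quad\text{for all }\la\in\La.
\end{equation}
Since \eqref{eq:exc} is inherited by infima, \emph{$(\Env(t)u)_{t\ge0}$ is the
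least excessive majorant of $u$}.

It remains to see that this majorant is regular. Let $K_t(u)$ be the set of all
$f\colon M\to\R$ such that, for every $g\in\Lipb$, there is some
$\tilde g\in\Lipb$ with
\begin{equation}\label{eq:K}
 \|\tilde g\|_\infty\le\|g\|_\infty,\quad
 \|\tilde g\|_\Lip\le e^{\be t}\|g\|_\Lip,\quad
 \|f-\tilde g\|_\ka\le e^{\al t}\|u-g\|_\ka.
\end{equation}
In words, $f$ can be approximated by Lipschitz functions as well as $u$ can, up
to the factors in (A2).

\begin{lemma}\label{lem}
Let $u\in\UCk$, $\la\in\La$ and $t,h\ge0$.
\begin{enumerate}
 \item[a)] Every $f\in K_t(u)$ lies in $\UCk$ and satisfies
 $\|f\|_\ka\le e^{\al t}\|u\|_\ka$.
 \item[b)] We have $u\in K_0(u)$ and $S_\la(h)K_t(u)\subset K_{t+h}(u)$, and
 $K_t(u)$ contains the supremum of each of its nonempty subsets.
 \item[c)] $\Env(t)u\in K_t(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) In \eqref{eq:K}, let $g\to u$ for the first claim and take $g=0$ for the
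second.

b) Fix $g\in\Lipb$. For $u$, take $\tilde g=g$. For $S_\la(h)f$, take
$S_\la(h)\tilde g$, where $\tilde g$ belongs to $f$. For $\sup_if_i$, which is
finite by a), take $\sup_i\tilde g_i$ and use
$|\sup_ia_i-\sup_ib_i|\le\sup_i|a_i-b_i|$.

c) Let
\[
 w_t:=\sup\{f\in K_t(u)\,|\,f\le\Env(t)u\}.
\]
This set contains $S_\la(t)u$ by b) and \eqref{eq:upper}. Hence $w_t\in K_t(u)$,
$w_t\le\Env(t)u$ and $w_0=u$. The function $S_\la(h)w_t$ lies in $K_{t+h}(u)$
by b) and below $\Env(t+h)u$ by \eqref{eq:exc}, so that
$S_\la(h)w_t\le w_{t+h}$. Thus $w$ is an excessive majorant of $u$, and
therefore $\Env(t)u=w_t$.
\end{proof}

To state Nisio's formula, let $P_t$ be the set of finite subsets of $[0,t]$
that contain $0$ and $t$. For $\pi=\{0=t_0<\dots<t_m=t\}\in P_t$, put
\[
 \EE_hu:=\sup_{\la\in\La}S_\la(h)u,\qquad
 \EE_\pi u:=\EE_{t_1-t_0}\cdots\EE_{t_m-t_{m-1}}u,
\]
with $\EE_{\{0\}}u:=u$. By Lemma \ref{lem} b), $\EE_h$ maps $K_t(u)$ into
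$K_{t+h}(u)$. In particular, it is a monotone map $\UCk\to\UCk$, and
$\EE_\pi u\in K_t(u)$ for $\pi\in P_t$.

In \cite{NR}, the space $M$ is separable and \eqref{eq:nisio} below is the
definition of $\Env$. The two parts of the next theorem therefore contain
\cite[Theorem 2.5]{NR}.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
 \item[a)] $\Env$ is the least upper bound of $(S_\la)_{\la\in\La}$. It is a
 Feller semigroup, and each $\Env(t)$ is sublinear.
 \item[b)] If $M$ is separable, then
 \begin{equation}\label{eq:nisio}
  \Env(t)u=\sup_{\pi\in P_t}\EE_\pi u\quad\text{for all }t\ge0
  \text{ and }u\in\UCk.
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
a) By Lemma \ref{lem}, $\Env(t)$ maps $\UCk$ into itself. Let $u\in\UCk$.

\emph{Step 1: Semigroup law.} Fix $s\ge0$. The shifted family
$(\Env(s+t)u)_{t\ge0}$ is an excessive majorant of $\Env(s)u$, whence
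$\Env(t)\Env(s)u\le\Env(s+t)u$. For the reverse inequality, it suffices to show
that the pasted family
\[
 v_r:=\begin{cases}\Env(r)u,&r\le s,\\ \Env(r-s)\Env(s)u,&r\ge s,\end{cases}
\]
is excessive. The inequality $S_\la(h)v_r\le v_{r+h}$ holds if $r+h\le s$ or
$r\ge s$. If $r<s<r+h$, then
\[
 S_\la(h)v_r=S_\la(r+h-s)S_\la(s-r)v_r\le S_\la(r+h-s)v_s\le v_{r+h}.
\]

\emph{Step 2: Least upper bound.} By \eqref{eq:upper}, $\Env$ is an upper
bound. If $T$ is another one, then $S_\la(h)T(t)u\le T(h)T(t)u=T(t+h)u$. So
$(T(t)u)_{t\ge0}$ is an excessive majorant of $u$, and $\Env(t)u\le T(t)u$.

\emph{Step 3: Monotonicity, sublinearity and continuity.} Monotonicity is clear
from \eqref{eq:def}. The excessive families with values in $\UCk$ form a convex
cone. Hence, for $u'\in\UCk$ and $c>0$,
\[
 \Env(t)(u+u')\le\Env(t)u+\Env(t)u',\qquad \Env(t)(cu)\le c\,\Env(t)u,
\]
and applying the second inequality to $cu$ and $1/c$ gives equality there. From
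$\Env(t)u-\Env(t)u'\le\Env(t)(u-u')$, Lemma \ref{lem} and symmetry, we get
\begin{equation}\label{eq:lip}
 \|\Env(t)u-\Env(t)u'\|_\ka\le e^{\al t}\|u-u'\|_\ka.
\end{equation}

\emph{Step 4: Continuity from below.} Let $u_n\nearrow u$ in $\UCk$ and
$v_t:=\sup_n\Env(t)u_n\le\Env(t)u$. If $f\in\UCk$ and $f\le v_t$, then
$f\wedge\Env(t)u_n\nearrow f$, so that, by (A1),
\[
 S_\la(h)f=\sup_nS_\la(h)\big(f\wedge\Env(t)u_n\big)
 \le\sup_n\Env(t+h)u_n=v_{t+h}.
\]
Thus $v$ is an excessive majorant of $u$, and $v_t=\Env(t)u$.

\smallskip
b) Let $N_t:=\sup_{\pi\in P_t}\EE_\pi u$, which lies in $\UCk$ by Lemma
\ref{lem}. Iterating $\EE_h\Env(t)u\le\Env(t+h)u$ yields $N_t\le\Env(t)u$. As
$N_0=u$, it remains to show that $N$ is excessive.

Since $S_\la(h+k)f=S_\la(h)S_\la(k)f\le\EE_h\EE_kf$, adding a point to $\pi$
cannot decrease $\EE_\pi u$. By Lindel\"of's theorem, countably many of the
open sets $\{(x,r)\,|\,r<(\EE_\pi u)(x)\}$, $\pi\in P_t$, in the separable
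metric space $M\times\R$ have the same union as all of them. Hence
$N_t=\sup_n\EE_{\pi_n}u$ for some $\pi_n\in P_t$. After replacing $\pi_n$ by
$\pi_1\cup\dots\cup\pi_n$, we have $\EE_{\pi_n}u\nearrow N_t$. By (A1),
\[
 S_\la(h)N_t=\sup_nS_\la(h)\EE_{\pi_n}u\le\sup_n\EE_h\EE_{\pi_n}u\le N_{t+h},
\]
because $\EE_h\EE_{\pi_n}$ belongs to the partition
$\{0\}\cup(h+\pi_n)\in P_{t+h}$.
\end{proof}

\begin{remark}\label{rem}\
\begin{enumerate}
 \item[a)] For $u\in\Lipb$, Lemma \ref{lem} c) with $g=u$ gives
 $\|\Env(t)u\|_\infty\le\|u\|_\infty$ and
 $\|\Env(t)u\|_\Lip\le e^{\be t}\|u\|_\Lip$. Together with \eqref{eq:upper},
 this also shows that $\Env(t)1=1$.
 \item[b)] Continuity from below of the operators $S_\la(h)$ was used only in
 Step 4 and in part b). If it is dropped from (A1), then $\Env$ is still a
 monotone sublinear semigroup and the least upper bound.
\end{enumerate}
\end{remark}

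\section{Strong continuity}\label{sec:cont}

We call $\Env$ \emph{strongly continuous} on $D\subset\UCk$ if
$t\mapsto\Env(t)u$ is $\|\cdot\|_\ka$-continuous for every $u\in D$, and we omit
$D$ if $D=\UCk$. Let $D_\La$ consist of those $u\in\UCk$ for which there is an
$L\ge0$ with $\sup_{\la\in\La}\|S_\la(h)u-u\|_\ka\le Lh$ for all small $h>0$.
The following criterion is \cite[Proposition 3.5]{NR}.

\begin{proposition}
$\Env$ is strongly continuous on the closure of $D_\La$.
\end{proposition}

\begin{proof}
Let $u\in D_\La$ and $c(t):=L\int_0^te^{\al s}\,\mathrm{d}s$. Telescoping over
$n$ steps of length $h/n$ and letting $n\to\infty$ gives
$\|S_\la(h)u-u\|_\ka\le c(h)$ for all $h\ge0$. If $f\in\UCk$ and
$f\le u+c(t)/\ka$, then
\[
 S_\la(h)f\le S_\la(h)u+S_\la(h)(f-u)^+
 \le u+\frac{c(h)+e^{\al h}c(t)}{\ka}=u+\frac{c(t+h)}{\ka}.
\]
So $(u+c(t)/\ka)_{t\ge0}$ is an excessive majorant of $u$. Together with
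\eqref{eq:upper}, this yields $\|\Env(t)u-u\|_\ka\le c(t)$. By \eqref{eq:lip},
we obtain $\|\Env(t+h)u-\Env(t)u\|_\ka\le e^{\al t}c(h)$, and, by
\eqref{eq:lip} again, continuity of the orbits passes to the closure.
\end{proof}

\section{The HJB equation and viscosity solutions}\label{sec:visc}

Let $A_\la f:=\lim_{h\searrow0}(S_\la(h)f-f)/h$, with domain $D(A_\la)$ the set
of $f\in\UCk$ for which the limit exists in $\UCk$. For
$f\in\bigcap_{\la}D(A_\la)$ with $\sup_\la\|A_\la f\|_\ka<\infty$, put
$\cA f:=\sup_\la A_\la f$. As in \cite{NR}, let $\DD$ be the set of all such $f$
with
\[
 \lim_{h\searrow0}\bigg\|\frac{\Env(h)f-f}{h}-\cA f\bigg\|_\ka=0.
\]
Membership in $\DD$ is checked in \cite[Proposition 4.2]{NR} by means of the
following estimate, which is another instance of minimality.

\begin{proposition}
Assume that $\cA f$ is defined, that it lies in $\UCk$, and that
$s\mapsto\Env(s)\cA f$ is continuous. Then
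\[
 \Env(t)f\le f+\int_0^t\Env(s)\cA f\,\mathrm{d}s\quad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
The elements of $\UCk$ with continuous $S_\la$-orbit form a closed invariant
subspace, which contains $f$ and hence $A_\la f$. On this subspace, $S_\la$ is
a $C_0$-semigroup, so that
$S_\la(h)f=f+\int_0^hS_\la(s)A_\la f\,\mathrm{d}s$ by \cite[Lemma II.1.3]{EN}.
Denoting the right-hand side of the claim by $v_t$, we find that
\[
 S_\la(h)v_t\le f+\int_0^h\Env(s)\cA f\,\mathrm{d}s
 +\int_0^t\Env(s+h)\cA f\,\mathrm{d}s=v_{t+h}.
\]
Thus $v$ is an excessive majorant of $f$.
\end{proof}

\begin{definition}[{\cite[Definition 4.3]{NR}}]
A continuous map $u\colon[0,\infty)\to\UCk$ is a \emph{viscosity subsolution}
of $u'=\cA u$ if
\[
 \big(\psi'(t)\big)(x)\le\big(\cA\psi(t)\big)(x)
\]
whenever $t>0$, $x\in M$, and $\psi\colon(0,\infty)\to\UCk$ is differentiable
with $\psi(t)\in\DD$, $\psi\ge u$ on $(0,\infty)$ and
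$(\psi(t))(x)=(u(t))(x)$. Reversing the displayed inequality and the inequality
$\psi\ge u$ defines \emph{viscosity supersolutions}. A \emph{viscosity
solution} has both properties.
\end{definition}

The second main theorem of \cite{NR} depends only on Theorem \ref{main} a) and
\eqref{eq:lip}. The argument is the one given there, with its two halves merged
into one limit. See Fuchs and Nendel \cite{FN} for a more general version.

\begin{theorem}
If $\Env$ is strongly continuous and $u_0\in\UCk$, then $u(t):=\Env(t)u_0$ is a
viscosity solution of $u'=\cA u$ with $u(0)=u_0$.
\end{theorem}

\begin{proof}
Let $\psi$ be differentiable with $\psi(t)\in\DD$, and put
$g_h:=(\psi(t)-\psi(t-h))/h$ for $0<h<t$. By sublinearity,
\[
 -\Env(h)(-g_h)\le\frac{\Env(h)\psi(t)-\Env(h)\psi(t-h)}{h}\le\Env(h)g_h.
\]
As $h\searrow0$, both bounds tend to $\psi'(t)$ by \eqref{eq:lip} and strong
continuity. Since $\psi(t)\in\DD$, it follows that
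\[
 \frac{\psi(t)-\Env(h)\psi(t-h)}{h}\to\psi'(t)-\cA\psi(t).
\]
Now let $(\psi(t))(x)=(u(t))(x)$. If $\psi\ge u$, then
$\Env(h)\psi(t-h)\ge\Env(h)u(t-h)=u(t)$, and the quotient is nonpositive at
$x$. If $\psi\le u$, it is nonnegative at $x$ for the same reason.
\end{proof}

\section{An example}\label{sec:ex}

Without continuity from below, the envelope still exists by Remark \ref{rem}
b). The following example shows that Nisio's formula may then miss it, even on
a countable space.

\begin{example}\label{ex}
Let $M$ consist of distinct points $*$ and $a_n,b_n,c_n,z_n$ for $n\ge1$, with
the discrete metric and $\ka=1$. Then $\UCk$ is the space of bounded functions,
and $\|f\|_\Lip=\sup f-\inf f$. On $M\setminus\{*\}$, let $S_1$ be the
transition semigroup of the Markov chain whose only jumps are $a_n\to b_n$ and
$b_n\to z_n$, and $S_2$ that of the chain whose only jumps are $b_n\to c_n$. All
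these jumps have rate $n$. Fix a free ultrafilter $\mathcal U$ on $\N$, let
$S_\la(0):=\mathrm{id}$, and put
\[
 \big(S_\la(t)f\big)(*):=\lim_{\mathcal U}\big(S_\la(t)f\big)(a_n)
 \quad\text{for }t>0\text{ and }\la\in\{1,2\}.
\]
These are semigroups of positive linear operators that preserve constants. So
(A1) and (A2) hold with $\al=\be=0$, except for continuity from below.

Let $u$ be the indicator function of $\{c_n\,|\,n\ge1\}$. If $0\le f\le1$ and
$f(z_n)=0$, then $\EE_hf$ has the same two properties, and
$(\EE_hf)(a_n)\le f(a_n)+nhe^{-nh}$. For $\pi\in P_2$ with step sizes
$h_1,\dots,h_m$, this gives
\[
 0\le(\EE_\pi u)(*)\le\lim_{\mathcal U}(\EE_\pi u)(a_n)
 \le\lim_{n\to\infty}\sum_{i=1}^mnh_ie^{-nh_i}=0.
\]
On the other hand,
\[
 \big(\Env(1)u\big)(a_n)\ge
 \big(S_1(\tfrac1n)S_2(1-\tfrac1n)u\big)(a_n)=e^{-1}\big(1-e^{1-n}\big),
\]
and therefore
\[
 \big(\Env(2)u\big)(*)\ge\big(S_2(1)\Env(1)u\big)(*)
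 =\lim_{\mathcal U}\big(\Env(1)u\big)(a_n)\ge e^{-1}.
\]
Hence \eqref{eq:nisio} fails for $t=2$ at the point $*$.
\end{example}

\end{document}
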